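\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Red}{\mathrm{Red}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\aut}{aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The structure of hypergraphs with high inducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
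\maketitle

\begin{abstract}
The inducibility $\ind(H)$ of an $r$-uniform hypergraph $H$ on $k$ vertices is the largest possible proportion of $k$-sets that induce $H$ in a large hypergraph. Jain, Kwan, Mubayi and Tran showed that $\ind(H)\le 1/e+o_k(1)$ unless $H$ is complete or empty. We determine, for every $r$, which hypergraphs have inducibility bounded away from zero: they are those in which all but boundedly many vertices are twins of each other. More precisely, if the largest class of twins misses $D\ge1$ vertices, then $e^{-D}\le\ind(H)\le 2\sqrt{r/D}+o_k(1)$, and the upper bound is optimal up to an absolute constant factor. We also prove that if at least $m$ vertices must be deleted to make $H$ complete or empty, then $\ind(H)\le m^m/(m!e^m)+o_k(1)$, which is sharp for all $m$ and $r$. As an application, we describe the permutations and the tournaments with high inducibility.
\end{abstract}

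\section{Introduction}

Let $r\ge2$ and let $H$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, on $k$ vertices. For an $r$-graph $G$ on $n\ge k$ vertices, write $I(H,G)$ for the proportion of $k$-subsets of $V(G)$ that induce a copy of $H$. The largest value $I(H,n)$ of this proportion does not increase with $n$. Its limit $\ind(H)$ is the \emph{inducibility} of $H$, a parameter that goes back to Pippenger and Golumbic~\cite{PG}.

Complete and empty hypergraphs have inducibility $1$. Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} conjectured that every other graph has inducibility at most $1/e+o_k(1)$, and they proposed the corresponding questions for hypergraphs. The graph case was settled by Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}. The general case is due to Jain, Kwan, Mubayi and Tran~\cite[Theorem 1.1]{JKMT}:

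\begin{theorem}\label{thm:jkmt}
Fix $r\ge2$. If an $r$-graph $H$ on $k$ vertices is neither complete nor empty, then
\[
\ind(H)\le\frac1e+o_k(1).
\]
\end{theorem}

For graphs, much more is known. Ueltzen~\cite{Uel} found the graphs that attain this bound and characterized those whose inducibility is bounded away from zero. Grebennikov and Kwan~\cite{GK} obtained stronger bounds in terms of the number of edges. For $r\ge3$, they gave a necessary condition on the number of edges of an $r$-graph with high inducibility~\cite[Theorem 1.6]{GK}. To our knowledge, the structure of such $r$-graphs has remained open, and the arguments of~\cite{Uel} are specific to graphs.

We solve this problem for every uniformity. Our first result shows that Theorem~\ref{thm:jkmt} is the first member of a sequence of sharp bounds. Let $\tau(H)$ be the least number of vertices whose deletion leaves a complete or an empty $r$-graph, and put
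\[
\phi(m):=\frac{m^m}{m!\,e^m},\qquad\phi(0):=1.
\]

\begin{theorem}\label{thm:hierarchy}
For every $r\ge2$ there are $\epsilon>0$ and $C$ such that every $r$-graph $H$ on $k$ vertices satisfies
\[
\ind(H)\le\phi(\tau(H))+Ck^{-\epsilon}.
\]
\end{theorem}

To see that this is sharp, fix $m$ and let $M_m$ consist of $m$ disjoint edges and $k-rm$ isolated vertices. For large $k$ we have $\tau(M_m)=m$. In a random $r$-graph with edge probability $m/\binom kr$, the number of edges in a given $k$-set is asymptotically Poisson with mean $m$, and these edges are disjoint with probability $1-o_k(1)$. Hence $\ind(M_m)\ge\phi(m)-o_k(1)$. Since $\phi$ is decreasing, the largest inducibility of an $r$-graph with $\tau(H)\ge m$ tends to $\phi(m)$. The case $m=1$ is Theorem~\ref{thm:jkmt}.

A small value of $\tau(H)$ does not guarantee high inducibility. The parameter that does is given by the following definition, which was introduced for graphs in~\cite{Uel}.

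\begin{definition}
Two vertices of $H$ are \emph{twins} if exchanging them is an automorphism of $H$. This is an equivalence relation. A set $V_0\subseteq V(H)$ \emph{tames} $H$ if all vertices outside $V_0$ are twins of each other. The \emph{defect} $D(H)$ is the least size of a set that tames $H$, that is, the number of vertices outside a largest twin class.
\end{definition}

\begin{theorem}\label{thm:main}
For every $r\ge2$ there are $\epsilon>0$ and $C$ such that every $r$-graph $H$ on $k$ vertices with defect $D\ge1$ satisfies
\[
e^{-D}\le\ind(H)\le2\sqrt{\frac rD}+Ck^{-\epsilon}.
\]
\end{theorem}

The matching $M_m$ has defect $D=rm$, and $\phi(m)\ge e^{-1}\sqrt{r/D}$. So the dependence on both $r$ and $D$ in the upper bound is optimal. Theorem~\ref{thm:main} immediately gives the characterization, with bounds that appear to be new even for graphs:

\begin{corollary}\label{cor:char}
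For every $r\ge2$ there is a constant $K$ such that the following holds for $0<\gamma\le1/2$. If an $r$-graph $H$ on $k\ge\gamma^{-K}$ vertices has $\ind(H)\ge\gamma$, then it is tamed by a set of at most $5r/\gamma^2$ vertices. In particular, a family of $r$-graphs has inducibility bounded away from zero if and only if it has bounded defect.
\end{corollary}

\begin{remark}
For fixed $D$ and large $k$, a subgroup of $S_k$ of order at least $(k-D)!$ contains the alternating group on some $k-D$ points~\cite[Theorem 5.2B]{DM}. That group is transitive on the subsets of these points of any given size. So the conditions in Corollary~\ref{cor:char} are also equivalent to $\aut(H)\ge(k-O(1))!$, as was shown for graphs in~\cite{Uel}.
\end{remark}

Our proofs allow any fixed number of edge colors, and this lets us treat ordered structures too. The inducibility of a permutation, usually called its packing density~\cite{AAHHS}, and that of a tournament are defined in the same way as above. A \emph{block} of a permutation is a set of consecutive positions that is mapped monotonically onto a set of consecutive values. A \emph{block} of a tournament is a transitive subtournament such that each remaining vertex dominates either all or none of its vertices. Structures with a block of bounded complement are almost chainable in the sense of Fra\"iss\'e~\cite{Fra}.

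\begin{corollary}\label{cor:perm}
There are absolute constants $\epsilon>0$ and $C$ with the following property. Let $F$ be a permutation or a tournament on $k$ points whose largest block has size $k-D$, where $D\ge1$. Then
\[
e^{-D}\le\ind(F)\le\frac4{\sqrt D}+Ck^{-\epsilon}.
\]
\end{corollary}

We have not determined the best constant in place of the $2$ in Theorem~\ref{thm:main}; the matchings show that it is at least $1/\sqrt{2\pi}$. Moreover, our error term dominates once $D$ exceeds a small power of $k$. We expect that it can be removed:

\begin{conjecture}
For every $r\ge2$ there is a constant $C$ such that every $r$-graph $H$ with $D(H)\ge1$ satisfies $\ind(H)\le C/\sqrt{D(H)}$.
\end{conjecture}

\section{Preliminaries and proof approach}

An \emph{$(r,c)$-coloring} $H$ is a finite set $V(H)$ with a map $\chi_H$ from its $r$-subsets to $\{1,\dots,c\}$. Thus $r$-graphs correspond to $c=2$. Isomorphisms preserve colors, and inducibility, twins and the defect are defined as before. We let $\tau(H)$ be the least number of vertices whose deletion leaves a monochromatic set. We prove Theorems~\ref{thm:hierarchy} and~\ref{thm:main} for $(r,c)$-colorings, with $\epsilon$ and $C$ depending on $r$ and $c$.

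We need the following weak form of a polynomial Littlewood--Offord inequality of Meka, Nguyen and Vu~\cite{MNV}; see also~\cite[Section 2]{JKMT}. Their result has the exponent $1/2-o_M(1)$.

\begin{theorem}\label{thm:mnv}
Fix $d\ge1$. Let $P$ be a real multilinear polynomial of degree $d$, evaluated at independent uniformly random bits. Suppose that $P$ has $M\ge1$ monomials of degree $d$ with nonzero coefficients whose sets of variables are pairwise disjoint. Then $P$ takes any given value with probability $O(M^{-1/3})$.
\end{theorem}

The main results follow from two theorems. The first gives a weak bound for every defect, and the second gives precise bounds when the defect is small.

\begin{theorem}\label{thm:weak}
For all $r\ge2$ and $c$ there is $\epsilon_0>0$ such that every $(r,c)$-coloring $H$ with $D(H)\ge1$ satisfies
\[
\ind(H)\le2D(H)^{-\epsilon_0}.
\]
\end{theorem}

\begin{theorem}\label{thm:tame}
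Fix $r\ge2$ and let $k$ be sufficiently large. If $H$ is an $(r,c)$-coloring on $k$ vertices whose defect $D$ satisfies $1\le D\le k^{1/3}$, then
\[
\ind(H)\le\min\left\{\phi(\tau(H)),\,2\sqrt{r/D}\right\}+2k^{-1/3}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:hierarchy} and~\ref{thm:main} assuming Theorems~\ref{thm:weak} and~\ref{thm:tame}]
Put $D:=D(H)$. If $D=0$, then $\tau(H)=0$ and there is nothing to prove. For the upper bounds we may assume that $k$ is large, by increasing $C$. They follow from Theorem~\ref{thm:tame} if $D\le k^{1/3}$. Otherwise Theorem~\ref{thm:weak} gives $\ind(H)\le2k^{-\epsilon_0/3}$.

For the lower bound, let $V_0$ be a set of size $D$ that tames $H$, and let $n$ be a multiple of $k$. Replace each vertex of $V_0$ by a part of size $n/k$, and replace $V(H)\setminus V_0$ by one part of size $(k-D)n/k$. Since the color of an edge of $H$ depends only on its intersection with $V_0$, we can color this host so that every $k$-set with exactly one vertex in each of the first $D$ parts induces $H$. Letting $n\to\infty$ and using Lemma~\ref{lem:phi}, we get
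\begin{equation}\label{eq:lower}
\ind(H)\ge\frac{k!}{(k-D)!}\cdot\frac{(k-D)^{k-D}}{k^k}=e^{-D}\,\frac{\phi(k-D)}{\phi(k)}\ge e^{-D}.\qedhere
\end{equation}
\end{proof}

\subsection{Proof approach}

Theorem~\ref{thm:tame} rests on the sequential coloring method that Ueltzen~\cite[Section 7]{Uel} developed from an argument of Martinsson et al.~\cite{MMNT}. Related Poisson-type bounds appear in~\cite{FS,FKS}. Random vertices of the host are exposed one at a time and are declared black or red by a rule that looks only at the earlier black vertices. Given the black vertices, the number of red ones is a mixture of Poisson variables. In~\cite{Uel}, the rule is designed so that a copy of $H$ produces one or two non-black vertices.

We use rules that produce many red vertices, and we do not need their number to be concentrated. Our rules ensure instead that each red vertex increases the defect, so that the sets of red vertices which complete a copy of $H$ form an antichain. This gives the inequality in Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. In Section~\ref{sec:tame} we apply it to two rules, one for each bound. The second rule detects a vertex when it arrives after the rest of a witness, as in the satisfiability coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ}.

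Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}. We work in a host on $2k$ vertices and show, for $i=0,1,\dots,r-1$ in turn, that the links of all $i$-sets become monochromatic after a few vertices are set aside. The difficulty is that an isomorphism to $H$ need not fix a given $i$-set, so the statistics of its link are not determined by $H$. We overcome this by showing that $H$ has only a few $i$-sets whose links are far from monochromatic.

The anticoncentration estimate that we need for links is proved in Section~\ref{sec:anti}. It is a variant of~\cite[Theorem 1.2]{JKMT} in which $\tau$ takes the place of the edge density. Its proof uses the pairing of vertices from~\cite{KST,JKMT}, alternating sums like those of Bollob\'as and Scott~\cite{BS}, and conditioning on small vertex covers as in~\cite{JKMT,GK}. Corollary~\ref{cor:perm} is deduced in Section~\ref{sec:perm}.

\subsection{Notation}

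For an $(r,c)$-coloring $G$ and $U\subseteq V(G)$, we write $G[U]$ for the restriction of $G$ to $U$. Note that $\tau(G[U])\le\tau(G)$, and that twins of $G$ which lie in $U$ are twins of $G[U]$. The \emph{color sum} $s(G)$ is the sum of $\chi_G(S)$ over all $r$-sets $S$. For a set $R$ of fewer than $r$ vertices, the \emph{link} $G/R$ is the $(r-|R|,c)$-coloring of $V(G)\setminus R$ that gives $S$ the color $\chi_G(R\cup S)$.

We write $\binom Wj$ for the family of $j$-subsets of $W$, and $[t]:=\{1,\dots,t\}$. Any two members of $\binom Wj$ are joined by a sequence of \emph{swaps}, each of which replaces one element by another. Implicit constants may depend on the parameters that are declared fixed, and $o_k(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in all parameters that are not fixed.

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

We use two lemmas with a common setting. Let $G$ be a $(d,c)$-coloring, where $d\ge1$, whose vertex set is the disjoint union of sets $X$ and $W$. Let $U\in\binom Wk$ be uniformly random, where $|W|/4\le k\le3|W|/4$. Suppose that
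\begin{equation}\label{eq:setting}
\tau(G[W])\ge m\ge C(|X|+1),
\end{equation}
where $C$ is a sufficiently large constant depending on $d$ and $c$.

\begin{lemma}\label{lem:anti}
In this setting, $\IP[s(G[X\cup U])=x]\le Cm^{-1/3}$ for every $x$.
\end{lemma}

The proof of Lemma~\ref{lem:anti} is given in Section~\ref{sec:anti}.

\begin{lemma}\label{lem:sample}
In this setting, $\IP[\tau(G[U])<m/C]\le C/m$.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint $(d+1)$-subsets of $W$ that are not monochromatic. Among the remaining vertices of $W$, two $d$-sets that differ by a swap have the same color, so these vertices form a monochromatic set. Hence the family has at least $m/(d+1)$ members. Each of them lies in $U$ with probability at least $5^{-d-1}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, $\Omega(m)$ members lie in $U$ with probability $1-O(1/m)$. A monochromatic subset of $U$ omits a vertex from each of them.
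\end{proof}

Fix $r$ and $c$, and let $C\ge1$ be valid in both lemmas for all $d\le r$. Let $H$ be an $(r,c)$-coloring on $k$ vertices and put $\gamma:=\ind(H)/2$, so that $0<\gamma\le1/2$. It suffices to prove that $D(H)\le\gamma^{-K}$ for a constant $K$, as we can then take $\epsilon_0:=1/K$. Since $D(H)\le k$, we may assume that $k>\gamma^{-K}$. Choose a coloring $G$ on $2k$ vertices with $I(H,G)\ge\gamma$.

\begin{claim}\label{claim:induction}
There are constants $K_0\le\dots\le K_r$, depending only on $r$ and $c$, such that the following holds if $K\ge K_r+1$. For each $i\in\{0,\dots,r\}$ there are sets $X_i\subseteq Y_i\subseteq V(G)$ with $|Y_i|\le\gamma^{-K_i}$ such that
\begin{itemize}
\item[(a)] among the $k$-sets $U\subseteq V(G)$ with $U\cap Y_i=X_i$, a proportion of at least $\gamma$ induce $H$;
\item[(b)] for every $R\subseteq X_i$ with $|R|<i$, the set $V(G)\setminus Y_i$ is monochromatic in $G/R$.
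\end{itemize}
\end{claim}
\begin{proof}
For $i=0$, take $X_0=Y_0=\emptyset$. Suppose that $X:=X_i$ and $Y:=Y_i$ have been found for some $i<r$, and put $W:=V(G)\setminus Y$. Let $U$ be a uniformly random $k$-set with $U\cap Y=X$. Since $|Y|\le\gamma k\le k/2$, the set $U\cap W$ is a uniformly random subset of $W$ of a fixed size between $|W|/4$ and $3|W|/4$.

Call an $i$-set $Q\subseteq V(H)$ \emph{rich} if $\tau(H/Q)>|X|$. By (a), we can fix a set $U_0$ with $U_0\cap Y=X$ and $G[U_0]\cong H$. If an $i$-set $Q\subseteq U_0$ is not contained in $X$, then $|Q\cap X|<i$, so (b) shows that $(U_0\cap W)\setminus Q$ is monochromatic in $G[U_0]/Q$. Such a set $Q$ does not correspond to a rich set. Therefore $H$ has at most $\binom{|X|}i\le(|X|+1)^r$ rich sets. Let $\Sigma$ be the set of the numbers $s(H/Q)$ with $Q$ rich, and define
\[
m:=\left\lceil\bigl(3C(|X|+1)^r/\gamma\bigr)^3\right\rceil.
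\]

Suppose that some $R\in\binom Xi$ has $\tau((G/R)[W])\ge m$. Then $(G/R)[(X\setminus R)\cup W]$ satisfies~\eqref{eq:setting}. By Lemma~\ref{lem:sample}, with probability at least $1-C/m$ we have $\tau(G[U]/R)\ge m/C>|X|$. If this holds and $G[U]\cong H$, then an isomorphism maps $R$ to a rich set, and so $s(G[U]/R)\in\Sigma$. Now (a) and Lemma~\ref{lem:anti} give
\[
\gamma\le\IP[G[U]\cong H]\le\frac Cm+(|X|+1)^r\,Cm^{-1/3}\le\frac{2\gamma}3,
\]
which is a contradiction.

Thus each $R\in\binom Xi$ has a set $Y_R\subseteq W$ of size less than $m$ such that $W\setminus Y_R$ is monochromatic in $G/R$. Let $Y_{i+1}$ be the union of $Y$ and all sets $Y_R$. Since $\gamma\le1/2$, we have
\[
|Y_{i+1}|\le|Y|+(|X|+1)^rm\le\gamma^{-K_{i+1}}
\]
for a constant $K_{i+1}$ depending only on $K_i$, $r$ and $c$. By averaging, some possible value $X_{i+1}$ of $U\cap Y_{i+1}$ satisfies (a).

To check (b), let $R\subseteq X_{i+1}$ with $|R|\le i$. If $R\in\binom Xi$, then (b) holds by the choice of $Y_R$. Otherwise $|R\cap X|<i$ and $R\setminus X\subseteq W$, so (b) follows from the same property at step $i$, applied to $R\cap X$.
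\end{proof}

Apply Claim~\ref{claim:induction} with $i=r$. By (a), some $U$ with $U\cap Y_r=X_r$ induces $H$. By (b), the color of an $r$-subset of $U$ depends only on its intersection with $X_r$. Hence $X_r$ tames $G[U]$, and $D(H)\le|X_r|\le\gamma^{-K}$. This proves Theorem~\ref{thm:weak}.

\section{Proof of Lemma~\ref{lem:anti}}\label{sec:anti}

We begin with discrete derivatives of a real function $f$ on $\binom Wk$. A \emph{$t$-box} $A$ is a sequence of $t$ disjoint ordered pairs $(a_1,b_1),\dots,(a_t,b_t)$ of distinct elements of $W$. For a set $Z\in\binom W{k-t}$ disjoint from these pairs, define
\[
\partial_Af(Z):=\sum_{I\subseteq[t]}(-1)^{|I|}f\bigl(Z\cup\{a_i\mid i\notin I\}\cup\{b_i\mid i\in I\}\bigr).
\]
We say that $f$ has \emph{order at most $t$} if $\partial_Af$ vanishes identically for every $(t+1)$-box $A$.

\begin{fact}\label{fact:derivative}
\begin{itemize}
\item[(1)] If $f$ has order at most $t$ and $A$ is a $t$-box, then $\partial_Af$ is constant. In particular, a function of order at most $0$ is constant.
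\item[(2)] If $f(U)=\sum_{j=0}^d\sum_{S\in\binom Uj}w_j(S)$ and $A$ is a $t$-box, then
\[
\partial_Af(Z)=\sum_{j=t}^d\ \sum_{Z'\in\binom Z{j-t}}\partial_Aw_j(Z').
\]
In particular, $f$ has order at most $d$.
\end{itemize}
\end{fact}
\begin{proof}
If $Z$ and $Z'$ differ by a swap, then $\partial_Af(Z)-\partial_Af(Z')$ is a derivative along a $(t+1)$-box. This gives (1). In (2), the terms $w_j(S)$ for which $S$ misses one of the pairs of $A$ cancel.
\end{proof}

Fix $d$ and $c$. Choose a large constant $C_1$, then choose $C$ large in terms of $C_1$, and put $M:=\lfloor m/C_1\rfloor$. The implicit constants below do not depend on $C_1$ or $C$. The function $f(U):=s(G[X\cup U])$ has order at most $d$ by Fact~\ref{fact:derivative}(2). Suppose for a contradiction that
\[
p:=\IP[f(U)=x]>Cm^{-1/3}.
\]

\begin{claim}\label{claim:freeze}
For $t=d,d-1,\dots,0$ there are sets $Y'\subseteq Y\subseteq W$ with $|Y|\le2d(d-t)M$ such that the function $g(U'):=f(Y'\cup U')$ on $\binom{W\setminus Y}{k-|Y'|}$ has order at most $t$ and takes the value $x$ with probability at least $p$.
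\end{claim}
\begin{proof}
For $t=d$, take $Y=\emptyset$. Suppose that $Y'$, $Y$ and $g$ have been found for some $t\ge1$. Since $|W|\ge m\ge C_1M$, the ratio $\theta:=(k-|Y'|)/|W\setminus Y|$ lies in $[1/5,4/5]$. Call a $t$-box $A$ in $W\setminus Y$ \emph{active} if the constant $\partial_Ag$ is nonzero.

Assume that there are $M$ disjoint active boxes, and let $U'$ be uniformly random. Say that a pair is \emph{split} if $U'$ contains exactly one of its elements, and that a box is split if all of its pairs are. Any $j\le2d$ disjoint pairs are all split with probability $(2\theta(1-\theta))^j(1+O(1/|W|))$. So the number of split boxes among our $M$ boxes has mean at least $4^{-t}M$ and variance $O(M+M^2/|W|)=O(M)$. It is therefore at least $4^{-t}M/2$ with probability $1-O(1/M)$.

Condition on which pairs of these boxes are split and on the part of $U'$ outside the split pairs. What remains is an independent uniformly random bit for each split pair. As $g$ has order at most $t$, it is a multilinear polynomial of degree at most $t$ in these bits. The product of the bits of a split box $A$ has coefficient $\pm\partial_Ag\ne0$. Theorem~\ref{thm:mnv} now gives $p=O(M^{-1/3})$, which is false when $C$ is large in terms of $C_1$.

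Hence a maximal family of disjoint active boxes covers a set $Y^*$ of at most $2dM$ vertices, and every active box meets $Y^*$. Add $Y^*$ to $Y$, and add to $Y'$ a value of $U'\cap Y^*$ given which $g(U')=x$ still has probability at least $p$. No active box avoids $Y^*$, so the new function has order at most $t-1$.
\end{proof}

Apply Claim~\ref{claim:freeze} with $t=0$, and put $W':=W\setminus Y$ and $k':=k-|Y'|$. Then $g$ is constant on $\binom{W'}{k'}$. Both $k'$ and $|W'|-k'$ are at least $m/5$. We can write
\[
g(U')=\sum_{j=0}^d\sum_{S\in\binom{U'}j}w_j(S),\qquad\text{where}\quad w_j(S):=\sum_{R\in\binom{X\cup Y'}{d-j}}\chi_G(R\cup S).
\]
Here $w_d=\chi_G$, and $|w_j|\le B^{d-j}$ for $j<d$, where $B:=c(|X|+|Y|)\le cm(1/C+2d^2/C_1)$. By the choice of $C_1$ and $C$,
\begin{equation}\label{eq:ratio}
\frac{dB}{k'-d}\le2^{-d-2}.
\end{equation}

\begin{claim}\label{claim:top}
The function $w_d$ is constant on $\binom{W'}d$.
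\end{claim}
\begin{proof}
Suppose not, and let $t$ be least such that $w_d$ has order at most $t$. Then $1\le t\le d$. By Fact~\ref{fact:derivative}(1), there is a $t$-box $A$ such that $\partial_Aw_d$ is a nonzero constant $b$, and $b$ is an integer. Let $Z$ be a $(k'-t)$-subset of $W'$ disjoint from $A$. Since $\partial_Ag(Z)=0$, Fact~\ref{fact:derivative}(2) gives
\[
|b|\binom{k'-t}{d-t}\le2^t\sum_{j=t}^{d-1}B^{d-j}\binom{k'-t}{j-t}\le2^d\binom{k'-t}{d-t}\sum_{l\ge1}\left(\frac{dB}{k'-d}\right)^l.
\]
By~\eqref{eq:ratio}, this implies $|b|\le1/2$, a contradiction.
\end{proof}

Claim~\ref{claim:top} says that $W\setminus Y$ is monochromatic. Hence $\tau(G[W])\le|Y|\le2d^2M<m$, contrary to~\eqref{eq:setting}. This proves Lemma~\ref{lem:anti}.

\section{Proof of Theorem~\ref{thm:tame}}\label{sec:tame}

Let $G$ be an $(r,c)$-coloring on $n$ vertices, and let $v_1,v_2,\dots$ be independent uniformly random vertices of $G$. Every finite sequence of vertices \emph{induces} a coloring of its index set: an $r$-set of indices receives the color of the corresponding set of vertices if these are distinct, and a new color $0$ otherwise. We write $G\langle Z\rangle$ for the coloring induced by $(v_i)_{i\in Z}$.

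\begin{definition}
A \emph{rule} assigns a set $\Red(b)\subseteq V(G)$ to every finite sequence $b$ of vertices. It colors the indices $1,2,\dots$ in turn. The index $i$ is \emph{red} if $v_i\in\Red(b)$, where $b$ lists the vertices at the black indices before $i$, and \emph{black} otherwise.

Given $L\ge1$, let $T$ be the $L$-th black index, with $T:=\infty$ if there is none. Let $N:=T-L$ be the number of red indices in $[T]$. The rule is \emph{$(L,D)$-admissible} if the following holds for every outcome with $T<\infty$: for every red $i\in[T]$, the twin class of $i$ in $G\langle[T]\rangle$ omits more than $D$ elements of $[T]$.
\end{definition}

The following inequality is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
For an $(L,D)$-admissible rule, let $\mathcal A$ be the event that $T<\infty$ and $G\langle[T]\rangle$ has defect exactly $D$. Then
\[
\IE\left[\frac{\mathbf 1_{\mathcal A}}{\phi(N)}\right]\le1.
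\]
\end{lemma}

Let $H$, $k$ and $D$ be as in Theorem~\ref{thm:tame}, and put $L:=k-D$. Since $k>2D$, there is a unique twin class of $H$ of size $k-D$. We call its vertices \emph{generic} and the other $D$ vertices \emph{exceptional}. Every permutation of the generic vertices is an automorphism.

\begin{fact}\label{fact:witness}
Every exceptional vertex $v$ has a set $A(v)$ of at most $r-1$ other exceptional vertices with the following property. If $Z\subseteq V(H)$ contains $v$, the set $A(v)$ and at least $r$ generic vertices, then $v$ is not a twin of any generic vertex in $H[Z]$.
\end{fact}
\begin{proof}
Let $w$ be generic. As $v$ and $w$ are not twins, some $(r-1)$-set $S$ avoiding them has $\chi_H(S\cup\{v\})\ne\chi_H(S\cup\{w\})$. Let $A(v)$ be the set of exceptional vertices of $S$. Given a generic $w'\in Z$, permute the generic vertices so that $w$ goes to $w'$ and $S\setminus A(v)$ goes into $Z$.
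\end{proof}

Let $\E$ be the event that $v_1,\dots,v_k$ are distinct and $G\langle[k]\rangle\cong H$. On $\E$, we can speak of generic and exceptional indices in $[k]$. Let $\E'$ be the event that $\E$ holds and the first $r-1$ and the last $D$ indices in $[k]$ are generic. Given $\E$ and the set $\{v_1,\dots,v_k\}$, the order of these vertices is uniformly random. Therefore
\begin{equation}\label{eq:eprime}
I(H,G)\le\IP[\E]+\frac{k^2}n\le\IP[\E']+\frac{D(D+r)}k+\frac{k^2}n\le\IP[\E']+2k^{-1/3}+\frac{k^2}n.
\end{equation}
We may assume that $\IP[\E']>0$.

\begin{claim}\label{claim:apply}
Suppose that a rule is $(L,D)$-admissible and that, on $\E'$, all generic indices are black. Then, on $\E'$, the number of red indices in $[k]$ is $N$, and
\[
\IP[\E']\cdot\IE\left[\frac1{\phi(N)}\,\middle|\,\E'\right]\le1.
\]
\end{claim}
\begin{proof}
Assume that $\E'$ holds and that $[k]$ contains $j$ red indices. Then $j\le D$, and they all lie in $[k-D]$. It follows that $T=k-D+j\le k$ and $N=j$. So $G\langle[T]\rangle$ arises from a copy of $H$ by deleting at most $D$ generic vertices. By Fact~\ref{fact:witness}, the remaining generic vertices form a twin class, and it is the largest one. Hence $G\langle[T]\rangle$ has defect $D$. Thus $\E'\subseteq\mathcal A$, and Lemma~\ref{lem:key} applies.
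\end{proof}

\begin{claim}\label{claim:rule1}
We have $\IP[\E']\le\phi(\tau(H))$.
\end{claim}
\begin{proof}
Let $a$ be the color of the $r$-sets of generic vertices of $H$. Declare $i$ red if it forms, together with some $r-1$ earlier black indices, a set whose color is not $a$. Then every $r$-set of black indices has color $a$.

Let $i\in[T]$ be red, and let $S$ be a set of $r-1$ black indices that shows this. No black index outside $S$ is a twin of $i$. So the twin class of $i$ omits at least $L-r+1>D$ indices, and the rule is admissible.

Now assume that $\E'$ holds. The indices $1,\dots,r-1$ are generic and black. Suppose that a generic $i$ is red, as shown by a set $S$ of black indices. The color of $S\cup\{i\}$ is not $a$, so this set has at most $r-1$ generic elements. Replacing them by as many of the indices $1,\dots,r-1$ preserves the color and yields a set of black indices, which is impossible. Hence all generic indices are black, and Claim~\ref{claim:apply} applies.

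The black indices in $[k]$ form a monochromatic set in a copy of $H$, so $N\ge\tau(H)$ on $\E'$. The claim follows because $\phi$ is decreasing.
\end{proof}

\begin{claim}\label{claim:rule2}
We have $\IP[\E']\le2\sqrt{r/D}$.
\end{claim}
\begin{proof}
Put $x:=D/r$. We may assume that $x\ge4$. Let $\ell:=\lfloor(1-1/r)k\rfloor$, so that $2D+r<\ell<L$ for large $k$. Declare all indices in $[\ell]$ black. Declare $i>\ell$ red if it has at most $D$ twins among $[\ell]$ in $G\langle[\ell]\cup\{i\}\rangle$.

The twin class of a red index in $G\langle[T]\rangle$ omits at least $\ell-D>D$ elements of $[\ell]$, so the rule is admissible. On $\E'$, a generic index $i>\ell$ has at least $\ell-D>D$ twins in $[\ell]$ and is black. So Claim~\ref{claim:apply} applies.

Condition on $\E'$ and on the set $\{v_1,\dots,v_k\}$, which we identify with $V(H)$. The exceptional vertices then occupy uniformly random distinct positions in $\{r,\dots,k-D\}$. A proportion $\theta=1/r+o_k(1)$ of these positions are greater than $\ell$. If an exceptional vertex $v$ comes after position $\ell$ and all of $A(v)$ lies in the first $\ell$ positions, then $v$ is red by Fact~\ref{fact:witness}. This happens with probability at least
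\[
\theta(1-\theta)^{r-1}-o_k(1)\ge\frac{1-o_k(1)}{er}.
\]
On the other hand, every red vertex is exceptional and comes after position $\ell$. Two given exceptional vertices both do so with probability at most $\theta^2$. Using $x\ge4$, we obtain
\[
\IE[N\mid\E']\ge(1-o_k(1))\frac xe,\qquad\IE[N^2\mid\E']\le D\theta+D^2\theta^2\le(1+o_k(1))\frac{5x^2}4.
\]
By Lemma~\ref{lem:phi} and H\"older's inequality,
\[
\IE\left[\frac1{\phi(N)}\,\middle|\,\E'\right]\ge\sqrt{2\pi}\;\IE\bigl[\sqrt N\,\big|\,\E'\bigr]\ge\sqrt{2\pi}\;\frac{\IE[N\mid\E']^{3/2}}{\IE[N^2\mid\E']^{1/2}}\ge(1-o_k(1))\sqrt{\frac{8\pi x}{5e^3}}.
\]
Since $32\pi/5>20.1>e^3$, the right-hand side exceeds $\sqrt x/2$ for large $k$. Claim~\ref{claim:apply} gives $\IP[\E']\le2/\sqrt x$.
\end{proof}

Theorem~\ref{thm:tame} follows from~\eqref{eq:eprime} and Claims~\ref{claim:rule1} and~\ref{claim:rule2} on letting $n\to\infty$.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

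Condition on $T<\infty$ and on the sequence $b=(b_1,\dots,b_L)$ of vertices at the first $L$ black indices. For $i\in[L]$, put $R_i:=\Red(b_1,\dots,b_{i-1})$ and $p_i:=|R_i|/n$. Note that $p_i<1$, because $b_i\notin R_i$.

The sequence $(v_1,\dots,v_T)$ arises from $b$ by inserting an arbitrary word over $R_i$ directly before $b_i$, for each $i$. A particular resulting sequence has conditional probability proportional to $n^{-T}$. Hence the $L$ words are independent. The $i$-th word has length $j$ with probability $(1-p_i)p_i^j$, and its letters are independent and uniform on $R_i$.

\begin{claim}\label{claim:cox}
Given $b$, the multiset of vertices at red indices in $[T]$ has a distribution that is a mixture of distributions of the following kind. It is $\{x_1,\dots,x_N\}$, where $N$ is a Poisson variable and $x_1,x_2,\dots$ are independent, identically distributed elements of $R_1\cup\dots\cup R_L$ that are independent of $N$.
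\end{claim}
\begin{proof}
For $\rho=p/(1-p)$ we have
\[
\int_0^\infty e^{-u}\cdot e^{-u\rho}\frac{(u\rho)^j}{j!}\,du=(1-p)p^j.
\]
So we can generate the length of the $i$-th word by drawing a standard exponential variable $u_i$ and then a Poisson variable with mean $u_ip_i/(1-p_i)$. Given $u_1,\dots,u_L$, the letters of the $L$ words form independent Poisson processes on $V(G)$. Their union is a Poisson process of finite intensity, and such a process has the stated form.
\end{proof}

It suffices to prove the inequality for each distribution in this mixture. If $N$ has mean $0$, it holds because $\phi(0)=1$. Otherwise, condition on the whole sequence $x_1,x_2,\dots$ as well, so that only $N$ remains random. Let $D_j$ be the defect of the coloring induced by $(b_1,\dots,b_L,x_1,\dots,x_j)$. Reordering a sequence does not change the isomorphism type of the coloring that it induces, so $\mathcal A$ is the event $\{D_N=D\}$.

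\begin{claim}\label{claim:antichain}
There is at most one $j\ge0$ with $D_j=D$.
\end{claim}
\begin{proof}
Suppose that $j\ge1$ and $D_j\le D$. Inserting each of $x_1,\dots,x_j$ into $b$ in front of a term $b_i$ for which it lies in $R_i$ gives an outcome in which these are the red terms. By admissibility, the term $x_j$ is not in a largest twin class, since such a class omits only $D_j\le D$ terms. The terms of that class are still twins after $x_j$ is deleted, so $D_{j-1}\le D_j-1$. Repeating this argument shows that $D_j=D$ implies $D_{j'}<D$ for all $j'<j$.
\end{proof}

If there is no such $j$, then the conditional expectation of $\mathbf 1_{\mathcal A}/\phi(N)$ is $0$. Otherwise it equals $\IP[N=j]/\phi(j)$, which is at most $1$ by Lemma~\ref{lem:phi}. Averaging over the conditioning proves Lemma~\ref{lem:key}.

\section{Proof of Corollary~\ref{cor:perm}}\label{sec:perm}

For the lower bound, replace the largest block of $F$ by a block of the same kind of size $(k-D)n/k$, and each other point by a block of size $n/k$. The calculation in~\eqref{eq:lower} applies unchanged.

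For the upper bound, we define a coloring $H$ of the points of $F$. If $F$ is a permutation, color each triple by its pattern. If $F$ is a tournament, color each $4$-set by its isomorphism type. Coloring a host in the same way shows that $\ind(F)\le\ind(H)$.

Let $W$ be a largest twin class of $H$. If $|W|<8$, then Theorem~\ref{thm:weak} gives the result. Otherwise, the two claims below show that $D(H)\ge D$, and the result follows from Theorem~\ref{thm:main} for colorings with $r\le4$ and $c\le6$.

\begin{claim}
If $F$ is a permutation and $|W|\ge8$, then $W$ is contained in a block.
\end{claim}
\begin{proof}
View $F$ as the set of points $(i,F(i))$ in the plane. All triples in $W$ have the same pattern, and any five points contain a monotone triple. So $W$ is monotone, and by symmetry we may assume that it is increasing. Let $w_-$ and $w_+$ be its first and last points, and let $B$ be the rectangle with these two corners.

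For $y\notin W$, the number of inversions in $\{y,w,w'\}$ is the same for all distinct $w,w'\in W$. Hence $y$ forms an inversion with all points of $W$ or with none. In the first case, as $W$ is increasing, $y$ lies to the upper left of all of $W$ or to the lower right of all of $W$. In the second case, $y$ lies to the lower left of $w_-$, to the upper right of $w_+$, or inside $B$. Thus the points in $B$ have consecutive positions and consecutive values.

If two points $y,y'$ in $B$ form an inversion, then neither is in $W$. But then $\{w_-,y,y'\}$ has pattern $132$ and $\{y,y',w_+\}$ has pattern $213$, although $w_-$ and $w_+$ are twins. So the points in $B$ are increasing and form a block.
\end{proof}

\begin{claim}
If $F$ is a tournament and $|W|\ge8$, then $W$ is contained in a block.
\end{claim}
\begin{proof}
Any eight vertices contain a transitive $4$-set. So all $4$-subsets of $W$ are transitive, and hence so is $W$. Every $y\notin W$ dominates three vertices of $W$ or is dominated by three of them, and it forms a transitive $4$-set with these. It therefore forms a transitive $4$-set with any three vertices of $W$, and so $W\cup\{y\}$ is transitive.

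Let $w_+$ be the source and $w_-$ the sink of $W$, and let $B$ consist of $W$ and all $y$ with $w_+\to y\to w_-$. Each $z\notin B$ dominates all or none of $W$. Suppose that $z$ dominates $W$ but $y\to z$ for some $y\in B\setminus W$. For $w\in W$, the triple $\{z,y,w\}$ is cyclic exactly when $w\to y$. So for any $w\in W\setminus\{w_+,w_-\}$, the set $\{z,y,w,w_+\}$ has one more cyclic triangle than $\{z,y,w,w_-\}$. This is impossible, since $w_+$ and $w_-$ are twins. By symmetry, every $z\notin B$ dominates all or none of $B$.

It remains to exclude cyclic triangles in $B$. We know that none has two or more vertices in $W$. For distinct $y,y'\in B\setminus W$, the number of cyclic triangles in $\{y,y',w,w'\}$ is the same for all distinct $w,w'\in W$. So $\{y,y',w\}$ is cyclic for all $w\in W$ or for none, and it is not cyclic for $w=w_+$. Finally, a cyclic triangle in $B\setminus W$ would form a $4$-set that has a source together with $w_+$, and one that has no source together with $w_-$. Hence $B$ is transitive.
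\end{proof}

\begin{thebibliography}{99}

\bibitem{AAHHS} M. H. Albert, M. D. Atkinson, C. C. Handley, D. A. Holton and W. Stromquist. \emph{On packing densities of permutations}. Electron. J. Combin. 9 (2002), R5.

\bibitem{AHKT} N. Alon, D. Hefetz, M. Krivelevich and M. Tyomkyn. \emph{Edge-statistics on large graphs}. Combin. Probab. Comput. 29 (2020), 163--189.

\bibitem{BS} B. Bollob\'as and A. Scott. \emph{Intersections of hypergraphs}. J. Combin. Theory Ser. B 110 (2015), 180--208.

\bibitem{DM} J. D. Dixon and B. Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{FKS} J. Fox, M. Kwan and L. Sauermann. \emph{Combinatorial anti-concentration inequalities, with applications}. Math. Proc. Cambridge Philos. Soc. 171 (2021), 227--248.

\bibitem{FS} J. Fox and L. Sauermann. \emph{A completion of the proof of the edge-statistics conjecture}. Adv. Comb. (2020), Paper No. 4.

\bibitem{Fra} R. Fra\"iss\'e. \emph{Theory of Relations}. Revised edition, North-Holland, 2000.

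\bibitem{GK} A. Grebennikov and M. Kwan. \emph{Edge-statistics beyond $1/e$}. 2025. arXiv:2510.24691.

\bibitem{JKMT} V. Jain, M. Kwan, D. Mubayi and T. Tran. \emph{The edge-statistics conjecture for hypergraphs}. 2025. arXiv:2505.03954.

\bibitem{KST} M. Kwan, B. Sudakov and T. Tran. \emph{Anticoncentration for subgraph statistics}. J. Lond. Math. Soc. 99 (2019), 757--777.

\bibitem{MMNT} A. Martinsson, F. Mousset, A. Noever and M. Truji\'c. \emph{The edge-statistics conjecture for $\ell\ll k^{6/5}$}. Israel J. Math. 234 (2019), 677--690.

\bibitem{MNV} R. Meka, O. Nguyen and V. Vu. \emph{Anti-concentration for polynomials of independent random variables}. Theory Comput. 12 (2016), Paper No. 11.

\bibitem{PPZ} R. Paturi, P. Pudl\'ak and F. Zane. \emph{Satisfiability coding lemma}. Chicago J. Theoret. Comput. Sci. (1999), Article 11.

\bibitem{PG} N. Pippenger and M. C. Golumbic. \emph{The inducibility of graphs}. J. Combin. Theory Ser. B 19 (1975), 189--203.

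\bibitem{Uel} R. Ueltzen. \emph{Characterizing graphs with high inducibility}. 2024. arXiv:2411.17362.

\end{thebibliography}

\appendix

\section{Poisson point probabilities}

\begin{lemma}\label{lem:phi}
The function $\phi$ is decreasing on the nonnegative integers. Every Poisson variable $N$ satisfies $\IP[N=j]\le\phi(j)$ for all $j\ge0$. For $j\ge1$,
\[
\frac1{e\sqrt j}\le\phi(j)\le\frac1{\sqrt{2\pi j}}.
\]
\end{lemma}
\begin{proof}
We have $\phi(1)=1/e<\phi(0)$, and $\phi(j+1)/\phi(j)=(1+1/j)^j/e<1$ for $j\ge1$. The function $\lambda\mapsto\lambda^je^{-\lambda}$ on $[0,\infty)$ is largest at $\lambda=j$, which gives the second statement. The last statement is Stirling's estimate $\sqrt{2\pi j}\,(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$.
\end{proof}

\end{document}
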